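# Sharp Sampling Theorems for Learning Generators of Unknown Continuous-Time Dynamical Systems at Arbitrarily Low Observation Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generator of a continuous-time system describes instantaneous motion, whereas data consist of snapshots separated by positive time gaps. Existing guarantees for learning it require the gaps to shrink or to obey a Nyquist-type bound. In this paper, we show that stretching a sampling schedule changes only constants, and that the attainable accuracy is governed by the arithmetic of the sampling times. We consider nonlinear vector fields of Hölder smoothness $\beta$ in dimension $d\ge2$. Under bounded measurement errors, we determine the optimal error, up to constants, for every finite schedule. Under Gaussian noise, we determine the minimax rate, including its logarithmic factors, for every Diophantine schedule and all $\beta$ above an explicit threshold. Both are attained by explicit algorithms that use no spectral information. In particular, if $\beta>4/3$, then $M$ trajectories with four snapshots each, at arbitrarily long gaps, give the rate $(\log M/M)^{\beta/(2\beta+d+2)}$. No schedule, however fast, gives a better rate from the same number of snapshots.

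**Index Terms.** Unknown nonlinear systems, infinitesimal generator, system aliasing, observation sampling rate, minimax estimation.

## I. Introduction

A nonlinear system $\dot x=f(x)$ can be described by its Koopman semigroup $\{\mathcal K_t\}$ or by the generator $\mathcal L=f\cdot\nabla$. The generator is what enters the Lyapunov, Zubov and Hamilton–Jacobi equations used in verification and control. Measurements, however, give only noisy access to $\mathcal K_t$ at a few times $t$.

Meng, Zhou, Ornik and Liu [1] introduced a resolvent-type method to lower the observation rate needed to pass from the semigroup to the generator. They left open how many initial conditions are needed and how noise affects the result. Behind these problems lies a question that does not depend on the method: *given the times at which a sensor can be read, how accurately can the generator be learned?*

We answer this question for nonparametric classes of nonlinear systems. We first review the closest results.

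### A. Related Work

Finite differences, the Koopman logarithm method [2] and the quadrature in [1] all become exact in the limit of fast sampling. For a fixed sampling period, Zeng et al. [3] give a Nyquist-type criterion for exact identification. It extends the linear theory of [4], and it presupposes a suitable Koopman-invariant subspace and a spectral bound on the competing generators.

The closest statistical results are those of Schötz [5] and Schötz and Siebel [6]. For $M$ short trajectories sampled with period $\Delta t$, they obtain the minimax pointwise error

$$\Delta t^{\beta}+(M\Delta t^2)^{-\beta/(2\beta+d)}.$$

The best rate, $M^{-\beta/(2\beta+d+2)}$, thus requires $\Delta t\to0$, and a fixed period leaves an error floor. Pan and Bölcskei [7] prove stability bounds when whole solution curves are available.

Irregular sampling has long been known to remove aliasing from signals [8]. Cho and Sowers [9] show that it breaks the periodicity of a loss function for Koopman eigenvalues, but they give no error bound for the generator. For quantum Hamiltonians, Shin, Lee and Oh [10] avoid short evolution times by interleaving long evolutions with control operations. We use no control.

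Linearizing our problem at a constant vector field gives deconvolution from moving averages of several widths. Compactly supported inverses for that problem are studied in [11], and the role of Diophantine approximation in its statistical theory was identified in [12], [13]. Our Lemma V.1 is an inversion formula of this kind, and the ordering of steps in Lemma IV.2 recalls the periodicity theorem of Fine and Wilf [14]. Those works concern a known linear operator. Here the trajectories along which the averages are taken are themselves unknown, and they may be chaotic, recurrent or close to equilibria.

### B. Contributions

The main contributions are as follows.

1. For bounded errors, we determine the optimal accuracy for every finite schedule and every $\beta\ge1$ (Theorem III.2).
2. For Gaussian noise, we determine the minimax rate for every schedule with Diophantine exponent $\mu<\beta-1$ (Theorem III.3).
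3. We give an algorithm that attains this rate. It needs no initial guess, operator logarithm or nonconvex fitting.
4. We deduce that the rate of [5], [6], in its uniform-norm form, can be attained with all sampling gaps fixed and as long as desired (Corollary VII.2).

Section II sets up the problem, and Section III states the two theorems. Section IV treats bounded errors. Section V develops a correction step for random errors, and Section VI assembles the algorithm. Section VII evaluates the bounds for concrete schedules. The lower bounds and longer proofs are in the appendices.

### C. Notation

We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|$ for the uniform norm. For a real number or vector $\xi$, $|\xi|_{\mathbb T}$ is the largest distance of a coordinate to $\mathbb Z$. We set $e(s)=e^{2\pi is}$ and $\Delta_tu(s)=u(s+t)-u(s)$.

For $\beta\ge1$, let $\ell=\lceil\beta\rceil$. The norm $\|u\|_{\mathcal C^\beta}$ is the maximum of $\|D^iu\|$, $0\le i<\ell$, and the $(\beta-\ell+1)$-Hölder seminorm of $D^{\ell-1}u$. The following symbols recur:

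- $M$: the number of trajectories;
- $\Gamma\ge2$: the number of snapshots per trajectory;
- $0<t_1<\dots<t_\Gamma=T$: the sampling schedule;
- $R,N$: positive integers describing resolution in space and in time.

Unless stated otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,\beta,L,T,\Gamma$. In statements about random errors they may also depend on the parameters $\sigma,\mu,c_0$ introduced below.

## II. Preliminaries

### A. Dynamical Systems

Let $d\ge2$ and $\Omega=[-1,1]^d$. We consider $\dot x=f(x)$ with $f$ in

$$\mathcal F(L)=\{f:\mathbb R^d\to\mathbb R^d:\ \|f\|_{\mathcal C^\beta}\le L,\ f=0\text{ outside }\Omega\}.$$

As in [1, Remark II.1], the boundary condition keeps all trajectories in the sampled region. Equilibria, limit cycles and chaotic sets are all allowed.

The flow $\phi_f^t$ is defined for all $t\in\mathbb R$ and is $e^{L|t|}$-Lipschitz. On bounded time intervals, $\|\phi_f^t-\phi_g^t\|\lesssim\|f-g\|$, and $t\mapsto\phi_f^t(x)-x$ is bounded in $\mathcal C^{\beta+1}$.

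### B. Koopman Operators and the Generator

The Koopman operators $\mathcal K_th=h\circ\phi_f^t$ have the generator $\mathcal L_fh=f\cdot\nabla h$ on $\mathcal C^1$ observables. Testing on linear functions gives

$$\sup_{\|\nabla h\|\le1}\|\mathcal L_fh-\mathcal L_gh\|=\|f-g\|.$$

A uniform bound for the vector field is therefore an operator-norm bound for the generator, valid for all dictionaries at once.

### C. Observation Models

**Definition II.1 (Bounded errors).** The data are maps $\widetilde F_1,\dots,\widetilde F_\Gamma$ with $\|\widetilde F_j-\phi_f^{t_j}\|\le\varepsilon$. We denote by $\mathcal E(\varepsilon)$ the infimum, over all reconstruction rules $\widetilde f$, of the supremum of $\|\widetilde f-f\|$ over $f\in\mathcal F(L)$ and all admissible data. ⋄

This model covers inexact initial states and clocks. Suppose that for each $j$ we have snapshot pairs with gap $t_j$ whose starting points are $\varepsilon$-dense in $\Omega$, and that states and times are recorded with error at most $\varepsilon$. Nearest-neighbor interpolation then gives maps $\widetilde F_j$ with error $O(\varepsilon)$.

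**Definition II.2 (Random errors).** The data are independent uniform points $X_1,\dots,X_M\in\Omega$ and

$$Y_{ij}=\phi_f^{t_j}(X_i)+\sigma\xi_{ij},\qquad 1\le i\le M,\quad 1\le j\le\Gamma.$$

Here $\sigma>0$, and the $\xi_{ij}$ are standard Gaussian vectors, independent of each other and of the $X_i$. The minimax risk is $\mathcal R(M)=\inf_{\widehat f}\sup_{f\in\mathcal F(L)}\mathbb E\|\widehat f-f\|$. ⋄

## III. The Characterization of the Optimal Learning Error

The schedule enters both results through a single sequence.

**Definition III.1.** For integers $m\ge1$, let $\delta(m)=\max_j|mt_j/T|_{\mathbb T}$. With the convention $1/0=\infty$, define

$$\Lambda(R)=\max_{m\le R}\frac m{\delta(m)},\qquad V(N)=\sum_{m=1}^N\frac{m^2}{\delta(m)^2},\qquad W(R)=\max_{N\le R}\frac{V(N)}N.\qquad\diamond$$

A small $\delta(m)$ means that an oscillation with $m$ cycles in $[0,T]$ is almost in the same phase at every snapshot. Since $\delta\le1/2$, we always have $\Lambda(R)\ge2R$ and $W(R)\ge V(R)/R\ge R^2$.

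**Theorem III.2.** For every $\beta\ge1$, every schedule and every $\varepsilon\in(0,1]$,

$$\mathcal E(\varepsilon)\asymp\min\Big\{1,\ \inf_{R\ge1}\big(R^{-\beta}+\varepsilon\Lambda(R)\big)\Big\}.$$

The constants do not depend on $t_1,\dots,t_{\Gamma-1}$.

**Theorem III.3.** Suppose that, for some $c_0,\mu>0$,

$$\delta(m)\ge c_0m^{-\mu}\quad\text{for all }m\ge1,\qquad\text{and}\qquad\beta>1+\mu.\tag{1}$$

Then, for all sufficiently large $M$,

$$\mathcal R(M)\asymp\inf_{R\ge1}\bigg(R^{-\beta}+\sqrt{\frac{R^dW(R)\log M}{M}}\bigg).$$

The upper bound is attained by Algorithm 1.

The following benchmark is the analogue for $\mathcal F(L)$ of a lower bound in [6]. It applies to arbitrarily fast sampling.

**Proposition III.4.** For every $\beta\ge1$, $M$, $\Gamma$ and schedule,

$$\mathcal R(M)\gtrsim\Big(\frac{\log(M\Gamma)}{M\Gamma}\Big)^{\beta/(2\beta+d+2)},$$

with a constant independent of $\Gamma$ and of $t_1,\dots,t_{\Gamma-1}$.

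All three lower bounds are proved in Appendix A.

**Remark III.5.** Let $A(R)\in(0,\infty]$ be nondecreasing, and let $R^\circ$ be the least integer with $A(R^\circ)\ge(R^\circ)^{-\beta}$. Then

$$(R^\circ)^{-\beta}\le\min\Big\{1,\inf_R\big(R^{-\beta}+A(R)\big)\Big\}\le2^{1+\beta}(R^\circ)^{-\beta}.$$

For the first inequality, consider $R\le R^\circ$ and $R\ge R^\circ$ separately. For the second, take $R=R^\circ-1$ if $R^\circ\ge2$. In particular, the rate in Theorem III.3 is comparable to $R_M^{-\beta}$, where $R_M$ is the least integer such that

$$R_M^{2\beta+d}\,W(R_M)\log M\ge M.\tag{2}$$

⋄

Replacing $f$ by $Tf$ and $t_j$ by $t_j/T$ leaves $\delta$ unchanged and replaces $L$ by $LT$. **In all proofs we therefore take $T=1$**, and we write $\alpha=(t_1,\dots,t_{\Gamma-1})$.

## IV. Short-Time Flows from Long-Time Snapshots

A short time step can be written as an integer combination of the long ones. Composing $n$ approximate flow maps would ordinarily amplify errors exponentially in $n$. We show that a suitable order of composition makes the growth linear.

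We use the following case of Khintchine's transference theorem [15, Ch. V, Theorem XVII, Part B]; see also [16, Section 3]. Let $\kappa=2^{1-\Gamma}(\Gamma!)^2$, $H>1$, $h>0$ and $y\in\mathbb R$. If

$$|my|_{\mathbb T}\le\kappa^{-1}\max\{H\delta(m),\,hm\}\qquad\text{for all }m\ge1,\tag{3}$$

then some $\mathbf n\in\mathbb Z^{\Gamma-1}$ satisfies $\max_j|n_j|\le H$ and $|\mathbf n\cdot\alpha-y|_{\mathbb T}\le h$.

**Lemma IV.1.** If $\Lambda(R)<\infty$, there are integers $n_1,\dots,n_\Gamma$ such that

$$\tau:=\sum_jn_jt_j\in\Big[\frac\kappa R,\frac{3\kappa}R\Big],\qquad\sum_j|n_j|\lesssim\frac{\Lambda(R)}R.$$

**Proof:** Take $h=\kappa/R$, $y=2h$ and $H=2\kappa^2\Lambda(R)/R>1$. For $m\ge R$, the right side of (3) is at least $1$. For $m\le R$,

$$|my|_{\mathbb T}\le2hm\le2h\Lambda(R)\delta(m)=\kappa^{-1}H\delta(m).$$

Hence (3) holds. Choose $n_\Gamma$ with $|\mathbf n\cdot\alpha+n_\Gamma-2h|\le h$. Then $|n_\Gamma|\le(\Gamma-1)H+3h\lesssim H$. ∎

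**Lemma IV.2.** Let $s=\sum_jn_jt_j\in[0,1]$ with integers $n_j$. From the data of Definition II.1, one can compute $\phi_f^s(x)$ at any $x$ with error $O(\varepsilon\sum_j|n_j|)$.

**Proof:** We first construct backward steps. Given $z$, take the first point $z'$, in a fixed enumeration of $\varepsilon\mathbb Z^d$, with

$$|\widetilde F_j(z')-z|\le(1+\sqrt d\,e^L)\varepsilon.$$

The lattice point nearest to $\phi_f^{-t_j}(z)$ qualifies. Any qualifying point satisfies $|z'-\phi_f^{-t_j}(z)|\le e^L|\phi_f^{t_j}(z')-z|\lesssim\varepsilon$.

We must now take $|n_j|$ steps of signed length $\operatorname{sign}(n_j)t_j$ for each $j$. Let $s_i$ be the sum of the first $i$ steps. Choose a positive step next if $s_i<s$, a negative step if $s_i>s$, and any remaining step if $s_i=s$. A step of the required sign is available because the remaining steps sum to $s-s_i$. By induction, $|s-s_i|\le1$ for all $i$.

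Let $z_0=x,z_1,z_2,\dots$ be the computed points, so that $|z_{i+1}-\phi_f^{s_{i+1}-s_i}(z_i)|\lesssim\varepsilon$. Since $\phi_f^{s-s_{i+1}}$ is $e^L$-Lipschitz,

$$|\phi_f^{s-s_{i+1}}(z_{i+1})-\phi_f^{s-s_i}(z_i)|\lesssim\varepsilon.$$

Summing over $i$ proves the claim. ∎

**Proposition IV.3.** If $\Lambda(R)<\infty$, the data of Definition II.1 yield a reconstruction with $\|\widetilde f-f\|\lesssim R^{-\beta}+\varepsilon\Lambda(R)$.

**Proof:** If $R<3\kappa\ell$, take $\widetilde f=0$. Otherwise, take $\tau$ from Lemma IV.1, so that $\ell\tau\le1$. By Lemma IV.2, compute $\phi_f^{i\tau}(x)$ for $0\le i\le\ell$ with error $O(\varepsilon\Lambda(R)/R)$.

Let $\widetilde f(x)$ be the derivative at $0$ of the polynomial of degree at most $\ell$ through these values. On $[0,\ell\tau]$, the trajectory differs from its Taylor polynomial of degree $\ell$ by $O(\tau^{\beta+1})$. The differentiation weights are $O(1/\tau)$, and $\tau\asymp1/R$. The bound follows. ∎

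Together with the trivial choice $\widetilde f=0$, this proves the upper bound in Theorem III.2.

## V. Linear Correction of an Approximate Generator

Proposition IV.3 does not exploit cancellation among random errors. To do so, we improve a preliminary estimate $g$ by a linear function of its residuals, in the manner of one-step estimators [17]. The proofs for this section are in Appendix B.

### A. An Inversion Formula on a Bounded Time Window

Fix $\psi\in\mathcal C_c^\infty(-1,0)$ with $\int\psi=1$.

**Lemma V.1.** Suppose $\delta_N:=\min_{m\le N}\delta(m)>0$. There are explicit real functions $b_1,\dots,b_\Gamma\in\mathcal C_c^\infty(-1,1)$ such that, for all $u\in\mathcal C^\beta[-1,2]$,

$$\bigg|u(0)-\int\psi(s)\int_s^{s+1}u(s')\,ds'\,ds-\sum_j\int b_j\,\Delta_{t_j}u\,ds\bigg|\lesssim N^{-\beta}\|u\|_{\mathcal C^\beta}.\tag{4}$$

With $a_j=\mathbf 1_{\{j=\Gamma\}}\psi-b_j'$, they satisfy

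$$\|b_j\|_{L^1}\lesssim\delta_N^{-1},\qquad\|a_j\|_{L^2}^2+\|a_j\|\lesssim V(N).\tag{5}$$

The supports do not grow with $N$, so the flow will only be needed for bounded times.

### B. Linearization along Trajectories

Let $\beta>1$, $f,g\in\mathcal F(L)$, $v=f-g$ and $\|v\|\le\varepsilon\le2L$. For $y\in\mathbb R^d$, set $\gamma(s)=\phi_g^s(y)$ and $J(s)=D\phi_g^s(y)$, and define

$$u_y(s)=J(s)^{-1}v(\gamma(s)),\qquad r_y(s,t)=J(s+t)^{-1}(\phi_f^t-\phi_g^t)(\gamma(s)).$$

**Lemma V.2.** For $|s|\le1$ and $0\le t\le1$,

$$r_y(s,t)=\int_s^{s+t}u_y+O(\varepsilon^{2-1/\beta}),\qquad\partial_sr_y(s,t)=\Delta_tu_y(s)+O(\varepsilon^{2-1/\beta}).\tag{6}$$

Moreover, $\|u_y\|_{\mathcal C^\beta[-1,2]}\lesssim\varepsilon+|g(y)|^\beta$.

The first relation is the usual variation-of-constants formula. The second shows that differentiating along the flow does not enlarge the nonlinear remainder.

### C. The Correction Step

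Assume (1), and set

$$\vartheta=\frac2{3+2\mu},\qquad q=\min\Big\{\frac{2\beta-1}{\beta+\mu},\frac1{1-\vartheta}\Big\}>1.$$

Fix a bounded kernel $k$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\ell-1$. Write $k_R(y)=R^dk(Ry)$.

At $x\in\Omega$, use the functions $a_j$ of Lemma V.1 with

$$N=N(x)=\min\big\{R,\lceil R|g(x)|+R^\vartheta\rceil\big\}.\tag{7}$$

Thus the time resolution is coarser where the motion is slow. Define the matrix weights

$$\Psi_j(x,z)=\int a_j(s)\,k_R(\phi_g^{-s}(z)-x)\,\big[D\phi_g^{s+t_j}(\phi_g^{-s}(z))\big]^{-1}\det D\phi_g^{-s}(z)\,ds.$$

Given a batch of $M'$ trajectories, the corrected estimate is

$$\widehat g(x)=g(x)+\frac{2^d}{M'}\sum_{i,j}\Psi_j(x,X_i)\big(Y_{ij}-\phi_g^{t_j}(X_i)\big).\tag{8}$$

We evaluate it on the grid $\mathcal G_R=\Omega\cap R^{-1}\mathbb Z^d$.

**Proposition V.3.** Assume (1) and $M\ge3$. Let $f,g\in\mathcal F(L)$ be fixed, and suppose that

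$$\|f-g\|\le CR^{-\beta/q},\qquad R^{2\beta+d}W(R)\log M\le M,\qquad M'\ge M/C.$$

Then, with probability at least $1-1/M$,

$$\max_{x\in\mathcal G_R}|\widehat g(x)-f(x)|\lesssim R^{-\beta},$$

where the constant also depends on $C$.

## VI. Data-Driven Algorithm

### A. From Grid Values to a Vector Field

Fix $\Theta\in\mathcal C_c^\infty(\mathbb R^d)$ such that $\sum_{n\in\mathbb Z^d}P(n)\Theta(x-n)=P(x)$ for all polynomials $P$ of degree less than $\ell$. Such a function is obtained by gluing local Lagrange interpolants with a smooth partition of unity. For values $(y_x)_{x\in\mathcal G_R}$, define

$$\mathcal S_Ry=\sum_xy_x\,\Theta(R(\cdot-x)),$$

omitting the nodes for which $\Theta(R(\cdot-x))$ is not supported in $\Omega$.

**Lemma VI.1.** If $f\in\mathcal F(L)$ and $|y_x-f(x)|\le CR^{-\beta}$ on $\mathcal G_R$, then $g=\mathcal S_Ry$ satisfies $\|g-f\|\lesssim R^{-\beta}$ and $g\in\mathcal F(L')$. Here $L'$ and the constant depend only on $C,d,\beta,L$.

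**Proof:** Set $y_x=0$ at omitted nodes and at lattice nodes outside $\Omega$. These lie within $O(1/R)$ of the complement of $\Omega$, so $|f(x)|\lesssim R^{-\beta}$ there.

Fix $z$, and let $P$ be the Taylor polynomial of $f$ at $z$ of degree $\ell-1$. Then $|y_x-P(x)|\lesssim R^{-\beta}$ at all nodes within $O(1/R)$ of $z$. Polynomial reproduction gives $|D^i(g-P)(z)|\lesssim R^{i-\beta}$ for $i\le\ell$. Therefore

$$\|D^i(g-f)\|\lesssim R^{i-\beta}\quad(i<\ell),\qquad\|D^\ell g\|\lesssim R^{\ell-\beta}.$$

The second estimate bounds the Hölder quotient of $D^{\ell-1}g$ at distances below $1/R$. The first, together with $f\in\mathcal F(L)$, bounds it at larger distances. ∎

### B. Summary of the Algorithm

Choose an integer $I\ge1$ with $q^{-I}(\beta+1+\mu)\le1/(d+3)$. With $R_M$ as in (2), define

$$R_*=R_M-1,\qquad R^{(i)}=\big\lceil R_*^{\,q^{i-I}}\big\rceil,\quad0\le i\le I.$$

The number $I$ does not depend on $M$.

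> **Algorithm 1: Generator Learning from Widely Spaced Snapshots**
>
> 1. Split the trajectories into $I+1$ batches of size $\lfloor M/(I+1)\rfloor$.
> 2. Partition $\Omega$ into congruent cubes of side comparable to $M^{-1/(d+3)}$. On each cube, let $\widetilde F_j$ be the average of the $Y_{ij}$ from batch $0$ whose $X_i$ lie in that cube. Use the identity on empty cubes and outside $\Omega$.
> 3. Apply Proposition IV.3 with $R=R^{(0)}$ and $\varepsilon=C_1M^{-1/(d+3)}$, where $C_1$ is a large constant. If a backward step fails, set $\widetilde f=0$. Put $g_0=\mathcal S_{R^{(0)}}\widetilde f$.
> 4. For $i=1,\dots,I$, compute (8) from batch $i$ with $g=g_{i-1}$ and $R=R^{(i)}$. Put $g_i=\mathcal S_{R^{(i)}}\widehat g$.
> 5. Project the values of $g_I$ onto the ball of radius $L$ to obtain $\widehat f$. Return $\widehat{\mathcal L}=\widehat f\cdot\nabla$.

**Proof of the upper bound in Theorem III.3:** For large $M$ we have $R_*\ge1$. Every $R\le R_*$ satisfies $R^{2\beta+d}W(R)\log M<M$. In particular, $R_*^\beta\le M$.

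Each cube in step 2 has expected count of order $M^{3/(d+3)}$, and $\phi_f^{t_j}$ is $e^L$-Lipschitz. Binomial and Gaussian tail bounds, with a union bound over the cubes, give

$$\max_j\|\widetilde F_j-\phi_f^{t_j}\|\le C_1M^{-1/(d+3)}$$

with probability at least $1-1/M$.

By (1), $\Lambda(R)\lesssim R^{1+\mu}$. The choice of $I$ gives $(R^{(0)})^{\beta+1+\mu}\lesssim M^{1/(d+3)}$. Proposition IV.3 and Lemma VI.1 thus show that $g_0$ is bounded in $\mathcal C^\beta$ and $\|g_0-f\|\lesssim(R^{(0)})^{-\beta}$.

Suppose the corresponding statement holds for $g_{i-1}$. Since $R^{(i)}\le2(R^{(i-1)})^q$, we have $\|g_{i-1}-f\|\lesssim(R^{(i)})^{-\beta/q}$. Condition on the earlier batches, and apply Proposition V.3, with $L$ enlarged if necessary, and then Lemma VI.1. This proves the statement for $g_i$, outside a further event of probability $1/M$.

After $I$ steps, $\|g_I-f\|\lesssim R_*^{-\beta}$ with probability at least $1-(I+1)/M$. The final projection does not increase the error and bounds it by $2L$ on the exceptional event. Hence $\mathbb E\|\widehat f-f\|\lesssim R_*^{-\beta}+1/M\lesssim R_M^{-\beta}$. ∎

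## VII. Case Studies

We now evaluate the bounds analytically for several kinds of schedule. The proofs are in Appendix C.

### A. Uniform and Commensurate Sampling

**Corollary VII.1.** Let $\beta\ge1$. If all ratios $t_j/T$ are rational, two distinct fields in $\mathcal F(L)$ generate identical data. If at least one ratio is irrational, then $\mathcal E(\varepsilon)\to0$ as $\varepsilon\to0$, and $\mathcal R(M)\to0$ as $M\to\infty$.

For uniform sampling, the first assertion is the error floor found in [6]. It is consistent with [3], where the competing systems are spectrally restricted.

### B. Badly Approximable Schedules

Call a schedule *badly approximable* if $\delta(m)\ge c_0m^{-1/(\Gamma-1)}$ for some $c_0>0$ and all $m$. This holds whenever $1,t_1/T,\dots,t_{\Gamma-1}/T$ form a basis of a real number field of degree $\Gamma$ [15, Ch. V, Theorem III]. An example is

$$t_j=2^{j/\Gamma-1}\,T,\qquad1\le j\le\Gamma.\tag{9}$$

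**Corollary VII.2.** For a badly approximable schedule and any $T>0$,

$$\mathcal E(\varepsilon)\asymp\varepsilon^{\beta/(\beta+\Gamma/(\Gamma-1))}\qquad(\beta\ge1),$$

with constants that also depend on $c_0$. For large $M$, the minimax risk is as follows.

| Snapshots | Smoothness | Order of $\mathcal R(M)$ |
|---|---|---|
| $\Gamma=2$ | $\beta>2$ | $(\log M/M)^{\beta/(2\beta+d+3)}$ |
| $\Gamma=3$ | $\beta>3/2$ | $(\log^2M/M)^{\beta/(2\beta+d+2)}$ |
| $\Gamma\ge4$ | $\beta>\Gamma/(\Gamma-1)$ | $(\log M/M)^{\beta/(2\beta+d+2)}$ |

For $\Gamma=4$, every gap in (9) exceeds $T/9$, and $T$ is arbitrary. The resulting rate nevertheless equals the benchmark of Proposition III.4.

### C. Generic Schedules and Optimality

**Corollary VII.3.** Let $\beta$ be in the range given by the table.

1. For Lebesgue-almost every schedule, $\mathcal R(M)$ has the order in the table up to a factor $M^{o(1)}$.
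2. For every fixed schedule with $\Gamma\in\{2,3\}$, $\mathcal R(M)$ is at least a constant multiple of the corresponding entry for infinitely many $M$.

Thus four is the least number of snapshots for which a fixed schedule attains the benchmark. Part 2 does not concern schedules that are retuned as $M$ grows.

## VIII. Conclusion

We have characterized how sampling times limit the learning of a nonlinear generator. Under bounded errors, the characterization covers all finite schedules. Under random errors, it shows that four suitably timed snapshots per trajectory are enough to match the rate of arbitrarily fast sampling.

Several limitations remain. The constants grow with $LT$, and the algorithm uses $\beta$, $L$ and $\mu$. We have not proved the upper bound of Theorem III.3 for $\beta\le1+\mu$. Random errors in the initial states and partial observations are also left open.

## Appendix A: Lower Bounds

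We perturb the speed along closed orbits. Speed perturbations also underlie the aliasing example in [6]. Here both the orbit size and the spectrum of the perturbation are adapted to the schedule.

**Lemma A.1.** Let $1\le N\le R$ and $0<\eta\le\eta_0$, and let $p_1,\dots,p_N\ge0$ sum to one. There are $f_0,\dots,f_N\in\mathcal F(L)$ with $\|f_l-f_{l'}\|\gtrsim\eta R^{-\beta}$ for $l\ne l'$, such that for all $l$ and $j$,

$$\|\phi_{f_l}^{t_j}-\phi_{f_0}^{t_j}\|\lesssim\eta R^{-\beta}\sum_mp_m\frac{\delta(m)}m,\tag{10}$$

$$\int|\phi_{f_l}^{t_j}-\phi_{f_0}^{t_j}|^2dx\lesssim\eta^2NR^{-2\beta-d}\sum_mp_m^2\frac{\delta(m)^2}{m^2}.\tag{11}$$

Here $\eta_0\in(0,1/2]$ and the constants depend only on $d,\beta,L$.

**Proof:** *Construction.* Let $f_0$ be $\omega(-x_2,x_1,0,\dots,0)$ times a fixed smooth radial cutoff that equals one for $|x|\le3/4$ and zero for $|x|\ge1$. Take $\omega=2\pi/Q$, with the integer $Q$ so large that $f_0\in\mathcal F(L/2)$.

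Use coordinates $(x_1,x_2)=\varrho(\cos\omega\theta,\sin\omega\theta)$ and $z=(\varrho,x_3,\dots,x_d)$, where $\theta\in\mathbb R/Q\mathbb Z$. For $|x|\le3/4$, the flow of $f_0$ is $(\theta,z)\mapsto(\theta+t,z)$.

Put $c=N/R$ and $z_l=((N+l)/(4R),0,\dots,0)$ for $1\le l\le N$. The tubes $\mathcal O_l=\{|z-z_l|<1/(8R)\}$ are disjoint. On each of them, $\varrho\ge c/4$ and $|x|\le5c/8$.

Fix $B\in\mathcal C_c^\infty(\{|z|<1/8\})$ with $0\le B\le1=B(0)$, and define

$$w(\theta)=\sum_mp_m\frac{\sin2\pi m\theta}{2\pi m},\qquad w_l=\frac{\eta}{cR^\beta}B(R(z-z_l))\,w(\theta),\qquad f_l=\frac{f_0}{1+\partial_\theta w_l}.$$

These are well defined because $w$ is $1$-periodic and $|\partial_\theta w_l|\le\eta R^{1-\beta}/N\le1/2$.

*Smoothness.* On $\mathcal O_l$ and for $1\le i\le\ell$, we have $|D^i\theta|\lesssim c^{-i}$, $|D^iz|\lesssim R^{i-1}$ and $|w^{(i+1)}|\lesssim N^i$. Since $N/c=R$, the chain rule gives

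$$|D^i\partial_\theta w_l|\lesssim\eta c^{-1}R^{i-\beta},\qquad0\le i\le\ell.$$

Also $|D^if_0|\lesssim cR^i$ there. Hence $\|D^i(f_l-f_0)\|\lesssim\eta R^{i-\beta}$ for $0\le i\le\ell$. Treating distances below and above $1/R$ separately, we obtain $\|f_l-f_0\|_{\mathcal C^\beta}\lesssim\eta$. Thus $f_l\in\mathcal F(L)$ if $\eta_0$ is small.

*Separation.* At the point $(\theta,z)=(0,z_l)$, we have $w'=1$ and $|f_0|\ge\omega c/4$. Hence $|f_l-f_0|\gtrsim\eta R^{-\beta}$ there, while $f_{l'}=f_0$ for $l'\ne l$.

*Flows.* The flows of $f_l$ and $f_0$ agree outside $\mathcal O_l$. Inside, $z$ is constant, and $G(\theta)=\theta+w_l(\theta,z)$ increases at unit speed under $f_l$. A trajectory starting at $\theta_0$ therefore satisfies

$$G(\theta(t))-G(\theta_0+t)=w_l(\theta_0,z)-w_l(\theta_0+t,z).$$

Since $G'\ge1/2$ and $\varrho\le c$, it follows that

$$|\phi_{f_l}^t-\phi_{f_0}^t|(\theta_0,z)\lesssim\eta R^{-\beta}|\Delta_tw(\theta_0)|.$$

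Now $|e(mt_j)-1|\le2\pi\delta(m)$. The triangle inequality gives (10). Parseval's identity gives (11), since $dx=\omega\varrho\,d\theta\,dz$ and $\mathcal O_l$ has volume $O(cR^{1-d})=O(NR^{-d})$. ∎

**Proof of the lower bound in Theorem III.2:** Let $R$ be the least integer with $\varepsilon\Lambda(R)\ge R^{-\beta}$. Choose $m\le R$ with $\delta(m)/m\le\varepsilon R^\beta$. Apply Lemma A.1 with $N=R$ and $p_m=1$.

For a sufficiently small constant $\eta$, the left side of (10) is at most $\varepsilon$. The exact flow maps of $f_0$ are then admissible data for both $f_0$ and $f_1$. Thus $\mathcal E(\varepsilon)\ge\|f_1-f_0\|/2\gtrsim R^{-\beta}$, and Remark III.5 finishes the proof. ∎

**Proposition A.2.** If $2\le N\le R$ and

$$M\Gamma\le C\,R^{2\beta+d}\,\frac{V(N)}N\log N,\tag{12}$$

then $\mathcal R(M)\gtrsim R^{-\beta}$, with a constant depending only on $C,d,\beta,L,\sigma$.

**Proof:** Apply Lemma A.1 with $p_m=m^2/(\delta(m)^2V(N))$. If $V(N)=\infty$, put all the weight on a zero of $\delta$ instead. In either case, the sum in (11) equals $1/V(N)$. The law $P_l$ of the data under $f_l$ satisfies

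$$\mathrm{KL}(P_l\Vert P_0)=\frac{M}{2^{d+1}\sigma^2}\sum_j\int|\phi_{f_l}^{t_j}-\phi_{f_0}^{t_j}|^2dx\lesssim\frac{\eta^2M\Gamma N}{R^{2\beta+d}V(N)}.$$

By (12), this is at most $(\log N)/16$ for a small constant $\eta$. Under this bound, [18, Theorem 2.5] states that, for every estimator, there is a hypothesis under which the error is at least half the minimal separation with probability bounded below by an absolute constant. ∎

**Proof of the lower bound in Theorem III.3:** Take $R=R_M$, which tends to infinity with $M$. Choose $N\le R$ with $W(R)=V(N)/N$. By (1),

$$R^2\le W(R)\lesssim N^{2+2\mu}.$$

Hence $N\to\infty$ and $\log R\lesssim\log N$. By (2), $M/\log M\lesssim R^{2\beta+d+2+2\mu}$, so $\log M\lesssim\log N$. Thus (2) implies (12). ∎

**Proof of Proposition III.4:** Put $n=M\Gamma$ and $N=R=\lceil(n/\log n)^{1/(2\beta+d+2)}\rceil\ge2$. Since $V(R)/R\ge R^2$ and $\log n\lesssim\log R$, condition (12) holds. ∎

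## Appendix B: Proofs for Section V

**Proof of Lemma V.1:** *Construction.* Fix a smooth even function $\zeta$, equal to one near $0$ and supported in $[-1,1]$. For $j<\Gamma$ and nonzero $\xi\in(\mathbb R/\mathbb Z)^{\Gamma-1}$, define

$$G_j(\xi)=\frac{e(\xi_j)-1}{\sum_{i<\Gamma}|e(\xi_i)-1|^2}.$$

Then $|D^iG_j(\xi)|\lesssim|\xi|_{\mathbb T}^{-1-i}$ for each fixed $i$. Set

$$K_N(s)=\sum_{|m|\le N}\zeta(m/N)e(ms),\qquad P_j(s)=\sum_{0<|m|\le N}\zeta(m/N)G_j(m\alpha)e(ms).$$

These functions are real and $1$-periodic. Comparing Fourier coefficients gives

$$\sum_{j<\Gamma}\big(P_j(s-t_j)-P_j(s)\big)=K_N(s)-1.\tag{13}$$

Let $\chi_t(s)=\int_{s-t}^s\psi$, and define

$$b_j=\chi_1P_j\quad(j<\Gamma),\qquad b_\Gamma=-\sum_{j<\Gamma}\chi_{t_j}P_j(\cdot-t_j).$$

All of these belong to $\mathcal C_c^\infty(-1,1)$.

*The identity.* By the definition of $\chi_t$,

$$\chi_1(s-t)-\chi_1(s)=\chi_t(s-1)-\chi_t(s).$$

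For any $1$-periodic $P$, a change of variables therefore gives

$$\int\chi_1P\,\Delta_tu-\int\chi_tP(\cdot-t)\,\Delta_1u=\int\chi_1\big(P(\cdot-t)-P\big)u.$$

Apply this with $(P,t)=(P_j,t_j)$ and sum over $j<\Gamma$. Using (13) and $\int\psi(s)\int_s^{s+1}u\,ds=\int\chi_1u$, we obtain

$$\int\psi(s)\int_s^{s+1}u\,ds+\sum_j\int b_j\Delta_{t_j}u=\int\chi_1K_Nu.$$

Let $\widetilde u$ be the $1$-periodization of $\chi_1u$. Then $\widetilde u(0)=u(0)$ and $\|\widetilde u\|_{\mathcal C^\beta}\lesssim\|u\|_{\mathcal C^\beta}$. By Poisson summation, $K_N$ is the periodization of $N\check\zeta(N\cdot)$. Here $\check\zeta$ is a Schwartz function with integral one and vanishing moments of every positive order. Hence

$$\int\chi_1K_Nu=\int_{\mathbb R}N\check\zeta(Ns)\widetilde u(s)\,ds=u(0)+O\big(N^{-\beta}\|u\|_{\mathcal C^\beta}\big)$$

by Taylor's theorem. This proves (4). It also shows that $\|K_N\|_{L^1(0,1)}\lesssim1$.

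*The norms.* We have $|G_j(m\alpha)|\lesssim1/\delta(|m|)$. Parseval's identity gives $\|a_j\|_{L^2}^2\lesssim V(N)$. The triangle inequality gives $\|a_j\|\lesssim\sum_{m\le N}m/\delta(m)\le V(N)$.

For the $L^1$ bound, split $G_j$ by a smooth dyadic partition of unity into pieces supported where $|\xi|_{\mathbb T}\asymp2^{-n}$. The $n$th piece has derivatives of order $i$ of size $O(2^{n(1+i)})$, and its support has volume $O(2^{-n(\Gamma-1)})$. By integration by parts, its Fourier coefficient at $\mathbf n\in\mathbb Z^{\Gamma-1}$ is

$$O\big(2^n\,2^{-n(\Gamma-1)}(1+2^{-n}|\mathbf n|)^{-\Gamma}\big).$$

The absolute values of these coefficients sum to $O(2^n)$.

Retain only the pieces whose supports meet $\{|\xi|_{\mathbb T}\ge\delta_N\}$. Their sum has the form $\sum_{\mathbf n}c_{\mathbf n}e(\mathbf n\cdot\xi)$ with $\sum|c_{\mathbf n}|\lesssim\delta_N^{-1}$. It vanishes at $0$ and equals $G_j$ at $m\alpha$ for $0<|m|\le N$. Consequently,

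$$P_j(s)=\sum_{\mathbf n}c_{\mathbf n}K_N(s+\mathbf n\cdot\alpha).$$

Thus $\|P_j\|_{L^1(0,1)}\lesssim\delta_N^{-1}$, which completes (5). ∎

**Proof of Lemma V.2:** The Landau–Kolmogorov interpolation inequality gives $\|Dv\|\lesssim\varepsilon^{1-1/\beta}$. Grönwall's inequality, applied to the flows and their variational equations, gives

$$\|\phi_f^t-\phi_g^t\|\lesssim\varepsilon,\qquad\|D\phi_f^t-D\phi_g^t\|\lesssim\|Dv\|+\varepsilon^{\min\{\beta-1,1\}}\lesssim\varepsilon^{1-1/\beta}.$$

Write $\rho=(\phi_f^t-\phi_g^t)(\gamma(s))$ and $z=\gamma(s+t)$. Since $(J^{-1})'=-J^{-1}Dg(\gamma)$,

$$\partial_tr_y=J(s+t)^{-1}\big(f(z+\rho)-g(z)-Dg(z)\rho\big).$$

The bracket equals

$$v(z)+O\big(|\rho|^{\min\{\beta,2\}}+\|Dv\||\rho|\big)=v(z)+O(\varepsilon^{2-1/\beta}).$$

Thus $\partial_tr_y=u_y(s+t)+O(\varepsilon^{2-1/\beta})$. Integrating from $t=0$ proves the first part of (6).

Next, $D\phi_f^t\,f=f\circ\phi_f^t$ and $\gamma'=(f-v)\circ\gamma$. It follows that

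$$\partial_s\rho=\partial_t\rho-D\phi_f^t(\gamma(s))\,v(\gamma(s)).$$

Since $J(s+t)^{-1}D\phi_g^t(\gamma(s))=J(s)^{-1}$, we obtain

$$\partial_sr_y=\partial_tr_y-u_y(s)-J(s+t)^{-1}(D\phi_f^t-D\phi_g^t)(\gamma(s))\,v(\gamma(s)).$$

The last term is $O(\varepsilon^{2-1/\beta})$, which proves the second part of (6).

Finally, the differential equations for $J$ and $J^{-1}$ show that both are bounded in $\mathcal C^\beta[-1,2]$. Put $c=|g(y)|$. Because $\gamma'=Jg(y)$, we can write $\gamma=y+c\widetilde\gamma$ with $\widetilde\gamma$ bounded in $\mathcal C^\beta$.

The function $z\mapsto v(y+cz)$ is bounded by $\varepsilon$, and its top-order Hölder seminorm is $O(c^\beta)$. By interpolation, its $\mathcal C^\beta$ norm is $O(\varepsilon+c^\beta)$. Composing with $\widetilde\gamma$ and multiplying by $J^{-1}$ gives the bound for $u_y$. ∎

**Proof of Proposition V.3:** Fix $x\in\mathcal G_R$, and let $\varepsilon=\min\{2L,CR^{-\beta/q}\}$.

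*Bias.* The function $\phi_f^{t_j}-\phi_g^{t_j}$ vanishes outside $\Omega$. Taking expectations in (8) and substituting $z=\phi_g^s(y)$ gives

$$\mathbb E\widehat g(x)=g(x)+\int k_R(y-x)\sum_j\int a_j(s)r_y(s,t_j)\,ds\,dy.$$

After integration by parts, the inner sum is

$$\int\psi(s)\,r_y(s,1)\,ds+\sum_j\int b_j(s)\,\partial_sr_y(s,t_j)\,ds.$$

By Lemmas V.1 and V.2, and since $u_y(0)=v(y)$, it equals

$$v(y)+O\big(N^{-\beta}(\varepsilon+|g(y)|^\beta)+\delta_N^{-1}\varepsilon^{2-1/\beta}\big).$$

For $|y-x|\le1/R$, (7) gives $|g(y)|/N\lesssim1/R$ and $N\ge R^\vartheta$. By (1), $\delta_N^{-1}\lesssim R^\mu$. The moment conditions on $k$ give $\int k_R(y-x)v(y)\,dy=v(x)+O(R^{-\beta})$. Therefore

$$|\mathbb E\widehat g(x)-f(x)|\lesssim R^{-\beta}+\varepsilon R^{-\vartheta\beta}+R^\mu\varepsilon^{2-1/\beta}\lesssim R^{-\beta}.\tag{14}$$

The last step uses $1/q+\vartheta\ge1$ and $(2\beta-1)/q\ge\beta+\mu$.

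*Time spent near $x$.* Define

$$S(z)=\{s\in[-1,1]:|\phi_g^{-s}(z)-x|\le1/R\},\qquad\lambda=\frac1{\max\{1,R|g(x)|\}}.$$

We claim that $S(z)$ has measure $O(\lambda)$. This is immediate if $R|g(x)|\le\max\{1,2L\}$.

Otherwise, the speed at any $s_0\in S(z)$ is at least $|g(x)|/2$. For $|s-s_0|\le1/(4L)$, Grönwall's inequality shows that the velocity differs from its value at $s_0$ by less than half the length of that value. The displacement is thus at least $|s-s_0||g(x)|/4$. If also $s\in S(z)$, it follows that $|s-s_0|\le8\lambda$. Covering $[-1,1]$ by intervals of length $1/(4L)$ proves the claim.

*Fluctuations.* We have $|\Psi_j(x,z)|\lesssim R^d\int_{S(z)}|a_j|$. For each $s$, the set $\{z:s\in S(z)\}$ has volume $O(R^{-d})$. Cauchy–Schwarz, Fubini's theorem and (5) give

$$\int|\Psi_j(x,z)|^2dz+\sup_z|\Psi_j(x,z)|\lesssim R^d\lambda V(N).$$

If $R|g(x)|\ge R^\vartheta$, then $N\le3/\lambda$, so $\lambda V(N)\le3W(R)$. Otherwise $N\le3R^\vartheta$, and (1) gives $V(N)\lesssim N^{3+2\mu}\lesssim R^2\le W(R)$. In both cases, the last display is $O(A)$ with $A=R^dW(R)$.

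Each residual in (8) is a bounded vector plus independent Gaussian noise. Hence any coordinate $Z$ of the contribution of one trajectory satisfies $\mathbb E|Z|^n\le n!\,C_2^nA^{n-1}$ for all $n\ge2$, with a constant $C_2$. Under this moment condition, Bernstein's inequality [19, Theorem 2.10] bounds the deviation of the mean of $M'$ copies by

$$O\big(\sqrt{Ab/M'}+Ab/M'\big)$$

with probability at least $1-2e^{-b}$.

The grid has at most $3^dM$ points. Take $b$ to be a large multiple of $\log M$, and use a union bound over grid points and coordinates. Since $A\log M/M\le R^{-2\beta}$, all deviations are $O(R^{-\beta})$ with probability at least $1-1/M$. Together with (14), this proves the proposition. ∎

## Appendix C: Proofs for Section VII

**Proof of Corollary VII.1:** If all ratios are rational, then $\delta(m)=0$ for some $m$. Lemma A.1 with $N=R=m$ and $p_m=1$ gives two distinct fields with the same flow maps at all $t_j$.

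Otherwise, $\Lambda(R)<\infty$ for every $R$, and Theorem III.2 gives $\mathcal E(\varepsilon)\to0$. Steps 2, 3 and 5 of Algorithm 1, run with a fixed resolution $R$, give $\limsup_M\mathcal R(M)\lesssim R^{-\beta}$. Let $R\to\infty$. ∎

For the remaining proofs, put $\nu=\Gamma-1$ and $n(R,r)=\#\{1\le m\le R:\delta(m)\le r\}$. Define

$$U(R)=\sum_{m\le R}\delta(m)^{-2}=\int_0^\infty2r^{-3}n(R,r)\,dr.$$

Let $U_\nu(R)$ denote $R^2$, $R\log R$ or $R$, according as $\nu=1$, $\nu=2$ or $\nu\ge3$.

Divide the torus into $l^\nu$ congruent cubes. One of them contains at least $(R+1)l^{-\nu}$ of the points $0,\alpha,\dots,R\alpha$. Taking differences gives $n(R,1/l)\ge(R+1)l^{-\nu}-1$. It follows that $n(R,r)\gtrsim Rr^\nu$ for $CR^{-1/\nu}\le r\le1$, with a suitable constant $C$. Thus, for every schedule and all large $R$,

$$\min_{m\le R}\delta(m)\lesssim R^{-1/\nu},\qquad U(R)\gtrsim U_\nu(R).\tag{15}$$

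Conversely, if $\delta(m)\ge c_0m^{-\mu}$, these points are separated by $r_0=c_0R^{-\mu}$. Comparing volumes gives

$$n(R,r)=0\quad(r<r_0),\qquad n(R,r)\lesssim(r/r_0)^\nu\quad(r\ge r_0).\tag{16}$$

**Proof of Corollary VII.2:** Here $\mu=1/\nu$, so $\Lambda(R)\lesssim R^{1+1/\nu}$. An integer $m\le R$ with $\delta(m)\lesssim R^{-1/\nu}$ exists by (15), and it must satisfy $m\gtrsim R$. Thus $\Lambda(R)\asymp R^{1+1/\nu}$, and Theorem III.2 gives the formula for $\mathcal E$.

Integrating (16), and using $n(R,r)\le R$ for $r\ge1$, gives $U(R)\lesssim U_\nu(R)$. For $0<\eta<1$,

$$(\eta R)^2\big(U(R)-U(\lfloor\eta R\rfloor)\big)\le V(R)\le R^2U(R).$$

Choosing a small constant $\eta$ and using (15), we get $V(R)\asymp R^2U_\nu(R)$ for large $R$. Therefore $W(R)$ has order $R^3$, $R^2\log R$ or $R^2$ in the three cases. Solving (2) and applying Theorem III.3 gives the table. ∎

**Proof of Corollary VII.3:** 1) By the Borel–Cantelli lemma, almost every $\alpha$ has the following property: for every $\mu>1/\nu$ there is $c_0>0$ with $\delta(m)\ge c_0m^{-\mu}$ for all $m$. Letting $\mu\downarrow1/\nu$ in (16) gives $W(R)\le R^{1+o(1)}U_\nu(R)$.

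For $\nu\ge2$, the matching lower bound is $W(R)\ge R^2$. For $\nu=1$, (15) supplies $m\le R$ with $\delta(m)\lesssim1/R$. This forces $m\ge R^{1-o(1)}$, so $W(R)\ge m/\delta(m)^2\ge R^{3-o(1)}$. Theorem III.3 now gives the claim.

2) Suppose that $V(R)=o(R^2U_\nu(R))$. Then

$$U(2^i)-U(2^{i-1})\le4^{1-i}V(2^i)=o(U_\nu(2^i)).$$

Summing gives $U(2^i)=o(U_\nu(2^i))$, which contradicts (15). Hence $V(R)\gtrsim R^2U_\nu(R)$ for infinitely many $R$, with a constant depending on the schedule.

For such $R$, take $N=R$ and $M=\lfloor R^{2\beta+d+1}U_\nu(R)\log R\rfloor$. Proposition A.2 gives $\mathcal R(M)\gtrsim R^{-\beta}$, which has the order stated in the table. ∎
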